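\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}
\title{Period Lattices, Toric Parts, and Component Groups\\ of Shimura-Curve Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
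\maketitle

\begin{abstract}
Let $J$ be the $Q$-new subvariety of the Jacobian of a Shimura curve of discriminant $D$ and squarefree level, and let $p\mid QD$. At every non-Eisenstein maximal ideal, of any residue characteristic $\ell$, we determine which Hecke-equivariant endomorphisms of the $p$-adic period lattice of $J$ are algebraic. No hypothesis of self-duality, roots of unity or controllability is needed.

We also compute the cokernel on component groups of an optimal quotient of $J^\vee$ whose local Hecke order is a discrete valuation ring. It vanishes if $p\mid D$ or $p=\ell$. Otherwise its length is the largest $n$ such that the decomposition group at $p$ acts by scalars modulo the $n$-th power of a uniformizer. We disprove a surjectivity conjecture of Hamidi, both for $p\mid Q$ and for $p\mid D$, and we prove a corrected, unconditional form of his domino principle.
\end{abstract}

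\section{Introduction}

Let $B$ be an abelian variety with purely toric reduction over a non-archimedean local field $F$. Write $\cX(B)$ and $\Phi(B)$ for its geometric character group and component group, and $\Lambda(B)=\cX(B^\vee)$ for its period lattice. Suppose that a Hecke algebra acts on $B$. We consider two questions. Is every Hecke-equivariant endomorphism of $\Lambda(B)$ algebraic? Does an optimal quotient of $B^\vee$ induce a surjection on component groups?

Hamidi \cite[Theorem 1.1]{Ha} answers the first question affirmatively at a maximal ideal of residue characteristic $\ell$, assuming that the torus is split, that $\cX(B)$ has rational rank one, that $B$ is locally self-dual, and that $\ell\nmid\#\mu(F)$. For new subvarieties of Shimura-curve Jacobians he states a ``domino principle'' \cite[Theorem 1.2]{Ha}, according to which controllability at one prime gives a positive answer to the second question at the others. He conjectures that this answer is positive at all non-Eisenstein maximal ideals \cite[Conjecture 5.11]{Ha}.

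Proposition \ref{rigid} below isolates the two obstructions to algebraicity for general $B$. The main purpose of this paper is to compute the total obstruction for the varieties attached to Shimura curves, and with it the cokernel on component groups.

Let $D$, $M$, $N'$ be pairwise coprime, with $DM$ squarefree and $D$ a product of an even number of primes. Let $\Gamma_1(N')\subseteq\Gamma'\subseteq\Gamma_0(N')$ and $Q\mid M$. Let $J$ be the $Q$-new subvariety of the Jacobian of the Shimura curve of discriminant $D$ and level $\Gamma'\cap\Gamma_0(M)$. Let $\T\subseteq\End(J)$ be generated by all Hecke and diamond operators, as in \cite{He}. Fix a prime $p\mid QD$ and a decomposition group $G_p\subset G_\Q$. A subscript $p$ on $\cX,\Lambda,\Phi$ refers to reduction at $p$.

Let $\m\subset\T$ be a maximal ideal of residue characteristic $\ell$. A subscript $\m$ denotes completion. We assume throughout that the residual representation $\rb$ is absolutely irreducible, and that
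\begin{equation}\tag{$*$}
\text{if $\ell\le3$, then $\rb$ remains absolutely irreducible over $\Q(\mu_{2\ell})$.}
\end{equation}
Condition $(*)$ is automatic when $N'=1$ (Lemma \ref{neat}). Thus every case considered in \cite[Theorem 1.2]{Ha} is included.

Let $\rho:G_\Q\to\mathrm{GL}_2(\T_\m)$ be the representation occurring in the Tate module $T_\m(J^\vee)$. The group $G_p$ acts on $\cX_p(J)$ through an unramified character $\chi:G_p\to\T^\times$. Let $\fc\subseteq\T_\m$ be the ideal generated by the matrix entries of $\rho(g)-\chi(g)$ for $g\in G_p$. It is a proper ideal exactly when $\rb(G_p)$ consists of scalars.

\begin{thm}[Localized endomorphism comparison]\label{A}
Consider the natural map
\[
\End_\T(J)_\m\longrightarrow\End_{\T_\m}(\Lambda_p(J)_\m).
\]
\begin{enumerate}
\item If $p\mid D$ or $p=\ell$, it is an isomorphism.
\item If $p\mid Q$ and $p\ne\ell$, then
\[
\End_{\T_\m}(\Lambda_p(J)_\m)=\{t\in\T_\m[1/\ell]:\ t\,\fc\subseteq\End_\T(J)_\m\}.
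\]
The map is an isomorphism if and only if $\rb(G_p)$ does not consist of scalars.
\item With $J^\vee$ in place of $J$, the map is an isomorphism for every $p\mid QD$.
\end{enumerate}
\end{thm}

Now let $A\subseteq J$ be a $\T$-stable abelian subvariety whose annihilator $I$ lies in $\m$. Put $\cO=(\T/I)_\m$, and let $\pi_*:\Phi_p(J^\vee)\to\Phi_p(A^\vee)$ be induced by the dual optimal quotient $\pi$.

\begin{thm}[Component-group cokernels]\label{B}
\leavevmode
\begin{enumerate}
\item If $p\mid Q$ and $p\neq\ell$, then $\coker(\pi_*)_\m$ is isomorphic to the torsion submodule of the coinvariants $(T_\m(A^\vee)\otimes\chi^{-1})_{G_p}$. If moreover $\cO$ is a discrete valuation ring with uniformizer $\varpi$, then
\[
\coker(\pi_*)_\m\cong\cO/\varpi^{n_p},
\]
where $n_p$ is the largest $n$ such that $G_p$ acts on $T_\m(A^\vee)/\varpi^n$ by scalars.
\item If $p\mid D$ or $p=\ell$, and $\cO$ is a discrete valuation ring, then $\coker(\pi_*)_\m=0$.
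\item If $\cO$ is a discrete valuation ring, then $\Phi_p(J)_\m\to\Phi_p(J/IJ)_\m$ is surjective for every $p\mid QD$.
\end{enumerate}
\end{thm}

The conjecture of \cite{Ha} asserts that $\coker(\pi_*)_\m$ always vanishes. It fails in both of its cases.

\begin{thm}[Counterexamples]\label{C}
\leavevmode
\begin{enumerate}
\item Let $p\ge5$, and let $E$ be the curve $y^2+xy=x^3-p^{p-1}$. It is semistable, and $E[\ell]$ is absolutely irreducible for every $\ell$. For any factorization $DM$ of its conductor and any $Q$ with $p\mid Q\mid M$, the map
\[
\pi_*:\Phi_p(J^\vee)\longrightarrow\Phi_p(E)\cong\Z/(p-1)\Z
\]
is zero.
\item There are examples with $p\mid D$, $Q=1$, $\ell=5$ and $\coker(\pi_*)_\m\ne0$. One can take $N'=1$. Alternatively, one can take $A$ to be the $\Q$-simple abelian surface attached to a newform.
\end{enumerate}
\end{thm}

Part (1) also contradicts cases (2) and (3) of the domino principle, which concern the quotient $J^\vee\to A^\vee$. Remark \ref{domino} explains the discrepancy. The principle is correct for $J\to J/IJ$, and Theorem \ref{B}(3) shows that no controllability is then needed.

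These theorems all come from one statement about the position of the toric part $W^t$ inside a Tate module $W$. Write $\langle W^t\rangle$ for the $\Z_\ell[G_\Q]$-submodule that it generates, and put $\fJ W=\sum_{g\in G_p}(g-\chi(g))W$.

\begin{thm}[Toric parts]\label{D}
If $W=T_\m(J)$, then $\langle W^t\rangle=W$. If $W=T_\m(J^\vee)$, then $\langle W^t\rangle=W$ when $p\mid D$ or $p=\ell$, and $W^t=\fJ W$ otherwise.
\end{thm}

For $p\mid D$, surjectivity on component groups was proved under various restrictions by Ribet--Takahashi \cite{RT}, Khare \cite{Kh} and B\"ockle--Khare--Manning \cite{BKM}. Hamidi \cite{Ha,Ha0} obtained Theorem \ref{B}(2) for $p\mid D$ when $\ell$ is odd or $\m$ is controllable at a prime of $D$. His proof builds on Helm's comparison \cite[Proposition 8.13]{He}, which is the model for Theorem \ref{A}(3). Emerton \cite{Em} treated the case of a free character group. Papikian--Rabinoff \cite{PR} studied elliptic quotients of general Jacobians with toric reduction, and found counterexamples by gluing elliptic curves. The exceptional role of a scalar Frobenius was discovered by Ribet \cite{R3}; see also \cite{Ma}. The integers $n_p$ occur in the formula of \cite{BKM} for the Wiles defect.

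From Helm we take the description of Tate modules by Hecke lattices, and the idea of adding a controllable prime to the level. We use auxiliary primes of the kind introduced in \cite[\S7]{R2}. The case $p=\ell=2$ also uses the unbounded denominators theorem \cite{CDT}. We do not treat Eisenstein ideals, or auxiliary levels at which $(*)$ fails.

Section 2 reduces both questions to the position of the toric part. Section 3 proves that passing to new parts at several primes is exact. Section 4 proves Theorem \ref{D}. Section 5 deduces Theorems \ref{A} and \ref{B} and constructs the counterexamples.

\section{Period lattices and component-group cokernels}

\subsection{Rigid analytic endomorphisms}

In this subsection $B/F$ has split purely toric reduction. We let $\T$ be any finite flat commutative $\Z$-algebra acting faithfully on $B$, with $\cX(B)\otimes\Q\cong\T\otimes\Q$. Put $\Lambda=\Lambda(B)$ and $\Lambda^\vee=\cX(B)$. The rings $\End_\T(\Lambda)$ and $\End_\T(\Lambda^\vee)$ are orders in $\T\otimes\Q$. The following refines the argument of \cite[Theorem 3.1]{Ha}.

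\begin{prop}\label{rigid}
There is an exact sequence
\[
0\to\End_\T(B)\to\End_\T(\Lambda)\cap\End_\T(\Lambda^\vee)\to\Hom(\Lambda\otimes\Lambda^\vee,\mu(F)).
\]
Hence, at a maximal ideal $\mathfrak n$ of residue characteristic prime to $\#\mu(F)$, one has $\End_\T(B)_{\mathfrak n}=\End_\T(\Lambda)_{\mathfrak n}$ if and only if $\End_\T(\Lambda)_{\mathfrak n}\subseteq\End_\T(\Lambda^\vee)_{\mathfrak n}$.
\end{prop}

\begin{proof}
Let $[\ ,\ ]:\Lambda\times\Lambda^\vee\to F^\times$ be the period pairing. An element $t\in\T\otimes\Q$ is an endomorphism of $B$ exactly when it preserves both lattices and the pairing $(x,y)\mapsto[tx,y]/[x,ty]$ is trivial. This pairing is additive in $t$, and it is trivial for a nonzero integer multiple of $t$. Its values therefore lie in $\mu(F)$.
\end{proof}

Local self-duality makes the two localized orders equal, so this contains \cite[Theorem 1.1]{Ha}.

\subsection{Toric parts and monodromy}

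Let $B/\Q$ have purely toric reduction at $p$. For every $\ell$, including $\ell=p$, uniformization gives
\begin{equation}\label{unif}
0\to (T_\ell B)^t=\Hom(\cX_p(B),\Z_\ell(1))\to T_\ell B\to\cX_p(B^\vee)\otimes\Z_\ell\to0 .
\end{equation}

\begin{lem}\label{cok}
If $B\to C$ is an optimal quotient, then
\[
\coker(\Phi_p(B)\to\Phi_p(C))\otimes\Z_\ell\cong\coker\big((T_\ell B)^t\to(T_\ell C)^t\big),
\]
compatibly with endomorphisms.
\end{lem}

\begin{proof}
By \cite{SGA}, $\Phi_p(B)$ is the cokernel of $\cX_p(B^\vee)\to\Hom(\cX_p(B),\Z)$. The map $T_\ell B\to T_\ell C$ is onto, and hence so is the map on the right-hand terms of \eqref{unif}. Apply the snake lemma and choose a generator of $\Z_\ell(1)$.
\end{proof}

\subsection{Multiplicity lattices}\label{mult}

Let $R$ be a Hecke algebra generated by operators away from the level, completed at a non-Eisenstein maximal ideal. It is reduced. By \cite{Ca} it carries a representation $\rho:G_\Q\to\mathrm{GL}_2(R)$, and $R[G_\Q]\to M_2(R)$ is onto. A \emph{lattice} is an $R$-module that is finite free over $\Z_\ell$. On each Tate module $W$ considered below, $R[G_\Q]$ acts through $M_2(R)$, by the Eichler--Shimura theory. Thus $W=\rho\otimes_RV$ for a lattice $V$, the \emph{multiplicity lattice} of $W$. The functor $W\mapsto V$ is exact.

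Let $R_p$ be the quotient of $R$ corresponding to the eigenforms that are unramified twists of Steinberg at $p$, and let $K=R_p[1/\ell]$. Over each field factor of $K$, the representation $\rho$ has a unique $G_p$-stable line. Choose a surjection $(x,y):K^2\to K$ whose kernel is the product of these lines. The group $G_p$ acts on its target by an unramified character $\chi$. Put
\[
\fa_p=R_px+R_py\subset K .
\]
Suppose that $V$ is an $R_p$-module. We let $W^t$ be the kernel of $(x,y):W=V^2\to V[1/\ell]$; this agrees with \eqref{unif}. Write $(V:\fa_p)=\{v\in V[1/\ell]:\fa_pv\subseteq V\}$. We call $V$ \emph{$p$-generated} if $V\cong\fa_pV'$ for some lattice $V'$. This property passes to torsion-free quotients. It is also preserved by multiplication by $\fa_q$, when that is defined.

\begin{lem}\label{morita}
\leavevmode
\begin{enumerate}
\item We have $W/W^t\cong\fa_pV$ and $W^t\cong(V:\fa_p)$. Moreover $\langle W^t\rangle=W$ if and only if $V$ is $p$-generated, and then $V\cong\fa_pW^t$.
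\item Suppose that $\chi(G_p)$ preserves $V$ and that $\rb(G_p)$ is not scalar. Then $\langle W^t\rangle=W$, and there are functorial isomorphisms $W^t\cong V\cong W/W^t$.
\end{enumerate}
\end{lem}

In our applications $\chi(\Frob_p)$ is induced by an Atkin--Lehner operator, up to sign and diamond operators. It therefore preserves $V$.

\begin{proof}
The image of $(x,y)$ is $\fa_pV$, and its kernel is $\{(yv,-xv):v\in(V:\fa_p)\}$. The $M_2(R)$-span of the kernel is $\rho\otimes\fa_p(V:\fa_p)$. If $V=\fa_pV'$, then $V'\subseteq(V:\fa_p)$. This proves (1).

For (2), let $R'=R_p[\chi(G_p)]$, a semilocal ring. The module $\fa_pR'$ is a quotient of $\rho\otimes R'$ on which $G_p$ acts by $\chi$. Modulo each maximal ideal it therefore has dimension at most one. Hence $\fa_pR'=cR'$ for some $c\in K^\times$. Then $\fa_pV=cV$ and $(V:\fa_p)=c^{-1}V$.
\end{proof}

\section{Degeneracy maps and new subvarieties}

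\subsection{The Hecke modules}

Let $\Delta$ and $d$ be coprime squarefree integers prime to $N'$. We call $\Delta$ \emph{definite} or \emph{indefinite} according to the quaternion algebra of discriminant $\Delta$. Take the level structure that is maximal at $\Delta$ and is $\Gamma'\cap\Gamma_0(d)$ elsewhere.

If $\Delta$ is indefinite, let $\cH_\Delta(d)$ be the localization at $\rb$ of $H^1(X^\Delta(d)_{\overline\Q},\Z_\ell(1))$, where $X^\Delta(d)$ is the compact Shimura curve. If $\Delta$ is definite, let it be the localization of the module of $\Z_\ell$-valued functions on the corresponding finite double coset set.

We localize with respect to the Hecke operators outside a finite set of primes that contains $\ell$ and all primes in use. By Chebotarev's theorem, enlarging this set changes nothing. Each argument involves finitely many modules, and $R$ denotes the Hecke algebra of their direct sum.

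For $q\nmid\Delta dN'$, the two degeneracy maps $\alpha,\beta$ give
\[
i_q=\alpha^*+\beta^*:\cH_\Delta(d)^2\to\cH_\Delta(dq),\qquad
\tau_q=(\alpha_*,\beta_*):\cH_\Delta(dq)\to\cH_\Delta(d)^2 .
\]
Maps at different primes commute. The matrix $\tau_qi_q$ has diagonal entries $q+1$, and its other entries are $T_q$ up to diamond operators.

\begin{lem}\label{neat}
Condition $(*)$ holds if $N'=1$. To prove Theorem \ref{D}, we may assume that $\Gamma'\subseteq\Gamma_1(s)$ for a prime $s\ge5$.
\end{lem}

\begin{proof}
Let $\ell\le3$ and $k=\Q(\mu_{2\ell})$. If $(*)$ fails, then $\rb|_{G_k}$ is a sum of two characters of order prime to $\ell$. When $N'=1$, inertia away from $\ell$ acts unipotently, so these characters are unramified outside $\ell$. The field $k$ has class number one, and its units surject onto the multiplicative group of the residue field above $\ell$. Both characters are therefore trivial, which contradicts absolute irreducibility.

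For the second assertion we may assume $-1\in\Gamma'$. If $\ell\ge5$, take a large prime $s\not\equiv\pm1\pmod\ell$. Adding level $\Gamma_1(s)$ gives a covering of degree prime to $\ell$.

If $\ell\le3$, then by $(*)$ the image under $\rb$ of the nontrivial coset of $G_k$ spans the matrix algebra. So there is a large prime $s$, inert in $k$, with $\operatorname{tr}\rb(\Frob_s)\ne0$. Then $\tau_si_s$ is invertible. The further covering from $\Gamma_0(s)$ to $\Gamma_1(s)$ has degree $(s-1)/2$, which is prime to $\ell$.

In both cases the original modules are direct summands of those at the new level, compatibly with $G_\Q$ and with the maps at other primes. The assertions of Theorem \ref{D} pass to direct summands.
\end{proof}

We make this assumption in Sections 3 and 4, so that all stabilizers are trivial. We use the following standard facts. For (F3) and (F4), see \cite{DR,Bu}, \cite[\S\S3--4]{R2}, \cite{Ra} and \cite[\S5]{He}.

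\begin{itemize}
\item[(F1)] The $\Z_\ell$-dual of $\cH_\Delta(d)$ is the corresponding module for a twist of the dual of $\rb$, and $i_q$ is adjoint to $\tau_q$. We may therefore use the dual of any statement proved for all $\rb$.
\item[(F2)] If $\Delta=1$ or $\Delta$ is definite, then $i_q$ is injective modulo $\ell$, and $\tau_q$ is onto. For $\Delta=1$ see \cite[Theorem 4.1]{R1}. The definite case follows from strong approximation \cite[Lemma 2]{DT}.
\item[(F3)] (\v Cerednik--Drinfeld.) If $\Delta$ is indefinite and $p\mid\Delta$, the toric filtration of $\cH_\Delta(d)$ is
\[
0\to\coker(i_p\mid\cH_{\Delta/p})\to\cH_\Delta(d)\to\ker(\tau_p\mid\cH_{\Delta/p})\to0 .
\]
The outer terms are the first cohomology and homology of the dual graph.
\item[(F4)] (Deligne--Rapoport.) If $\Delta$ is indefinite and $p\nmid\Delta dN'$, the toric and finite parts $\cH^t\subseteq\cH^f$ of $\cH=\cH_\Delta(dp)$ satisfy
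\[
\cH^t\cong\cH_{\Delta p}(d)\cong\cH/\cH^f .
\]
Also $\operatorname{im}i_p\subseteq\cH^f$ and $\cH^t\subseteq\ker\tau_p$. If $p\ne\ell$, then $\cH^f/\cH^t\cong\cH_\Delta(d)^2$, and $(\sigma-1)\cH=\cH^t$ for a generator $\sigma$ of tame inertia.
\end{itemize}
The identifications in (F3) and (F4) commute with Hecke operators and degeneracy maps away from $p$.

\subsection{Auxiliary primes}

Call a prime $r$ \emph{auxiliary} if it is prime to all the other data, $r\equiv-1\pmod\ell$, and $\rb(\Frob_r)$ is nonscalar of trace zero. There are infinitely many such primes. For odd $\ell$, apply Chebotarev's theorem to complex conjugation. For $\ell=2$, apply it to an involution in the image of $\rb$; one exists because a group of odd order has no absolutely irreducible representation of degree two.

\begin{lem}\label{aux}
Let $\Delta$ be indefinite and $r$ auxiliary.
\begin{enumerate}
\item The entries of $\tau_ri_r$ lie in the maximal ideal of $R$.
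\item The map $\alpha^*:\cH_\Delta(d)\to\cH_\Delta(dr)$ is injective modulo $\ell$.
\item The multiplicity lattices of $\ker\tau_r$ and of $(\coker i_r)/\mathrm{torsion}$ are both isomorphic to $\cH_{\Delta r}(d)$, compatibly with degeneracy maps at other primes.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the choice of $r$. For (2), the Fuchsian group $\Gamma$ of level $d$ surjects onto $\mathrm{SL}_2(\F_r)$. The latter group is normally generated by a Borel subgroup. Hence a homomorphism $\Gamma\to\F_\ell$ that vanishes on $\Gamma\cap\Gamma_0(r)$ is zero.

For (3), use (F4) at $r$. The toric part of the first module is $\cH^t$, and the quotient of the second by its toric part is $\cH/\cH^f$. Now apply Lemma \ref{morita}(2) at $r$.
\end{proof}

\subsection{Exactness at several primes}

A \emph{system} is a family of lattices $\cH(d)$ with maps $i_q,\tau_q$ as above, commuting at different primes. Let $a,b,d$ be pairwise coprime. Form the multicomplex which is $i_q$, in degrees $-1,0$, in the direction of each $q\mid a$, and which is $\tau_q$, in degrees $0,1$, in the direction of each $q\mid b$. Its term of multidegree zero is $\cH(abd)$. Let $C(\cH;a,b;d)$ be its total complex modulo $\ell$. We call the system \emph{exact} if all these complexes have cohomology only in degree zero.

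For an exact system, the integral total complex has a single cohomology group, a lattice that we denote by $\cH^{a,b}(d)$. It is obtained by taking the cokernel of $i_q$ for $q\mid a$ and the kernel of $\tau_q$ for $q\mid b$, one prime at a time and in any order. The system $\cH^{a,b}$ is again exact. An extension of exact systems is exact, and $\cH\mapsto\cH^{a,b}$ preserves short exact sequences of exact systems.

\begin{prop}\label{exact}
The system $\cH_\Delta$ is exact for every $\Delta$.
\end{prop}

The first step of the proof is Ihara's lemma. It is proved in \cite{DT,MS} under restrictions on $\ell$ or $\rb$ that we cannot impose, so we include an argument.

\begin{proof}
\emph{Step 1: $i_q$ is injective modulo $\ell$.} By (F2) we may assume that $\Delta>1$ is indefinite. Choose $p\mid\Delta$, and write (F3) as $0\to L\to\cH_\Delta\to X\to0$. The lattice $X$ is saturated in a definite module, so $i_q$ is injective on $(X/\ell)^2$. The lattice $L$ is a quotient of a definite module, so every $\tau_r$ is onto for $L$.

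Let $v\in(\cH_\Delta(d)/\ell)^2$ be killed by $i_q$ and by the maximal ideal of $R$. Then $v\in(L(d)/\ell)^2$. Let $r$ be auxiliary, and let $v'\in(L(dr)/\ell)^2$ be the image of $v$ under the map $\alpha^*$ at $r$. By Lemma \ref{aux}(1), $\tau_rv'=0$. As $\tau_r$ is onto for $L$, the components of $v'$ lift to elements of $L(dr)$ killed by $\tau_r$.

Thus $v'$ lies in the reduction of the saturated subsystem $\ker\tau_r$ of $\cH_\Delta$. By Lemma \ref{aux}(3), this subsystem is isomorphic to $\cH_{\Delta r}^2$, and $\Delta r$ is definite. Since $i_qv'=0$, (F2) gives $v'=0$. Lemma \ref{aux}(2) then gives $v=0$. By duality, every $\tau_q$ is onto.

\emph{Step 2: negative degrees.} We show that $C(\cH_\Delta;a,b;d)$ has no cohomology in negative degrees, for all $\Delta,b,d$. We use induction on the number of primes dividing $a$. The case $a=1$ is clear.

Suppose that $\Delta$ is definite and $p\mid a$. By Step 1 and (F3), there is a distinguished triangle
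\[
C(\cH_\Delta;a,b;d)\to C(\cH_{\Delta p};a/p,b;d)\to C(\cH_\Delta;a/p,bp;d)\to .
\]
The induction hypothesis applies to the last two terms, and gives the claim for the first.

Now let $\Delta$ be indefinite and $r$ auxiliary. Put $C(d)=C(\cH_\Delta;a,b;d)$ and $C'=C(\cH_{\Delta r};a,b;d)^2$. Step 1 and Lemma \ref{aux}(3) give exact sequences
\[
0\to C(d)^2\xrightarrow{i_r}C(dr)\to C'\to0,\qquad
0\to C'\to C(dr)\xrightarrow{\tau_r}C(d)^2\to0 .
\]
By the definite case, $C'$ has no cohomology in negative degrees. Hence $\tau_ri_r$ is injective on $H^n(C(d))^2$ for $n<0$. It is also nilpotent, by Lemma \ref{aux}(1). So $H^n(C(d))=0$.

Finally, duality interchanges $a$ and $b$ and gives the vanishing in positive degrees.
\end{proof}

In particular, $T_\m(J)$ and $T_\m(J^\vee)$ are direct summands of $\cH_D^{1,Q}(M/Q)$ and $\cH_D^{Q,1}(M/Q)$ respectively, for suitable twists of $\rb$.

\section{The toric part of the Tate module}

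\subsection{Frobenius and the $p$-old subvariety}

Let $\Delta$ be indefinite and $p\nmid\ell\Delta dN'$. The special fibre $Y$ of $X^\Delta(dp)$ at $p$ has two components $Y_0,Y_1$, which meet at the supersingular points. Let $\iota$ be the isomorphism of $X^\Delta(d)_{\F_p}$ onto $Y_0$ with $\alpha\iota=1$. Normalize the Atkin--Lehner automorphism $w$ at $p$ by a diamond operator so that $\alpha w\iota$ is the Frobenius morphism $\mathrm{Fr}$. Let $\chi$ be the unramified character sending geometric Frobenius to $-w^*$. On the $p$-new quotient it is the character of \S\ref{mult}, as the proof below shows.

\begin{lem}\label{frob}
For $\cH=\cH_\Delta(dp)$ we have $\cH^f=\sum_{g\in G_p}(g-\chi(g))\cH$.
\end{lem}

\begin{proof}
We first work with untwisted cohomology, so that $\cH^f$ is a localization of $H^1(Y_{\overline\F_p},\Z_\ell)$. The morphism $\vartheta=w^{-1}\mathrm{Fr}$ of $Y$ fixes the nodes and interchanges the components. Hence $\vartheta^*=-1$ on $\cH^t$.

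The retraction $e=\iota\alpha$ is the identity on $Y_0$ and equals $\vartheta$ on $Y_1$. Its conjugate $e'=w^{-1}ew$ is the identity on $Y_1$ and equals $\vartheta$ on $Y_0$. Consequently $e^*+e'^*-1-\vartheta^*$ maps $\cH^f$ into $\cH^t$. It also kills $\cH^t$. It commutes with Frobenius, so it vanishes by a comparison of weights.

Restriction from $H^1(Y)$ to $H^1(Y_0)\oplus H^1(Y_1)$ is onto. It follows that
\[
(1+\vartheta^*)\cH^f=(e^*+e'^*)\cH^f=\operatorname{im}i_p .
\]
By Proposition \ref{exact}, $1+\vartheta^*$ therefore has torsion-free cokernel on $\cH^f$.

Let $\varphi\in G_p$ lift geometric Frobenius, and let $\theta=\varphi\,(w^*)^{-1}$ on $\cH$. This operator extends $\vartheta^*$ and multiplies the cup product by $p$. The annihilator of $\cH^f$ under the cup product is $\cH^t$. Taking transposes, and using (F1), we find that $\theta+p$ has torsion-free cokernel on $\cH/\cH^t$.

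Now $\theta=-p$ on $\cH/\cH^f$, while $\theta+p$ is injective on $\cH^f/\cH^t$ by weights. So the image of $\theta+p$ on $\cH/\cH^t$ is a saturated submodule of finite index in $\cH^f/\cH^t$. It is therefore all of $\cH^f/\cH^t$.

After the Tate twist, $\varphi+w^*$ acts as $p^{-1}w^*(\theta+p)$. Since $(\sigma-1)\cH=\cH^t$ by (F4), the lemma follows.
\end{proof}

\subsection{The case $p\ne\ell$}

Write $V(a|\Delta|b)$ for the multiplicity lattice of $\cH_\Delta^{a,b}(d)$ if $\Delta$ is indefinite, and for $\cH_\Delta^{a,b}(d)$ itself if $\Delta$ is definite. Regard $a,\Delta,b$ as three columns of primes. Moving one prime to an adjacent column interchanges the definite and indefinite cases.

\begin{lem}\label{move}
Let $\Delta$ be indefinite, $W=\cH_\Delta^{a,b}$, and $p\mid a\Delta b$. Assume that $p\ne\ell$ or $p\mid\Delta$. Then $W^t$ and $W/W^t$ are exact systems. If $p\mid a\Delta$, moving $p$ one column to the right gives $W/W^t$. If $p\mid\Delta b$, moving $p$ one column to the left gives $W^t$.
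\end{lem}

\begin{proof}
For $p\mid\Delta$, apply $(-)^{a,b}$ to (F3). For $p\mid a$, (F4) gives short exact sequences of systems
\[
0\to\cH_\Delta^2\xrightarrow{i_p}\cH^f\to L\to0,\qquad
0\to L\to\cH_\Delta^{p,1}\to\cH_{\Delta p}\to0 .
\]
The system $\cH^f$ is exact, being an extension of $\cH_\Delta^2$ by $\cH_{\Delta p}$. The first sequence shows that the complexes of $L$ have no cohomology in positive degrees. The second shows that they have none in negative degrees. So $L$ is exact, and we apply $(-)^{a/p,b}$ to the second sequence. The case $p\mid b$ is dual.
\end{proof}

\begin{prop}\label{tame}
Let $\Delta$ be indefinite, $W=\cH_\Delta^{a,b}$, and $p\ne\ell$.
\begin{enumerate}
\item If $p\mid\Delta b$, then $\langle W^t\rangle=W$.
\item If $p\mid a$ and $b=1$, then $W^t=\fJ W$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $r$ be auxiliary. By Lemma \ref{aux}(3), the multiplicity lattice of $W^{r,1}(d)$ is $V(a|\Delta r|b)$. This definite lattice arises from an indefinite one by moving $p$ to the right. It is therefore $p$-generated, by Lemmas \ref{move} and \ref{morita}(1). Hence the toric part of $W^{r,1}(d)$ generates $W^{r,1}(d)$.

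The cokernel of $i_r$ on $W/W^t$ is torsion-free. So $W(dr)^t$ surjects onto the toric part of $W^{r,1}(d)$, and
\[
W(dr)=\langle W(dr)^t\rangle+i_r(W(d)^2).
\]
Applying the surjection $\tau_r$, we obtain
\[
W(d)^2=\langle W(d)^t\rangle^2+\tau_ri_r(W(d)^2).
\]
Lemma \ref{aux}(1) and Nakayama's lemma now give (1).

For (2), Lemma \ref{frob} shows that $L=\fJ\cH_\Delta^{p,1}$ in the proof of Lemma \ref{move}. That proof also shows that $W^t=L^{a/p,1}$. Thus $W^t$ is the image of $L$ in $W$.
\end{proof}

Lemmas \ref{morita} and \ref{move}, together with part (1), give a rule that is valid for both parities of $\Delta$:
\begin{equation}\label{rule}
\text{moving a prime $q\ne\ell$ one column to the right replaces $V$ by $\fa_qV$.}
\end{equation}

\subsection{The case $p=\ell$}

The next proposition completes the proof of Theorem \ref{D}.

\begin{prop}\label{wild}
If $\ell\mid a\Delta b$, then $V(a|\Delta|b)$ is $\ell$-generated.
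\end{prop}

\begin{proof}
Suppose first that $\ell$ is odd. Inertia at $\ell$ acts nontrivially on $\rb$ and trivially on its quotient $\fa_\ell$. So $\fa_\ell$ is principal, and we are done.

Let $\ell=2$. By \eqref{rule}, we may assume that all odd primes lie in the first column. Being $2$-generated passes to torsion-free quotients. It therefore suffices to treat $V(1|2|1)$, $V(2|1|1)$ and $V(1|1|2)$, for all $d$. By (F4), the first of these is $\fa_2V(2|1|1)$.

\smallskip
\emph{The lattice $V(2|1|1)$.} Let $X=X^1(2d)$. Suppose that the toric part does not generate $\cH_1^{2,1}(d)$. By duality, there is then a nonzero $G_\Q$-stable subgroup $Z\subseteq H^1(X_{\overline\Q},\F_2)$, with nonabelian Galois action, that lies in the toric part at $2$. Since $Z$ is stable, it lies in the toric part at every place above $2$.

A nonzero element of $Z$ gives an \'etale double cover $y^2=f$ of $X$. Define it over a number field $k$ that contains enough roots of unity and over which the points above $\infty$ are rational. After multiplying $y$ by a polynomial in $j$, we may assume that $y$ is integral over $\Z[j]$. Let $z$ be the Tate parameter at $\infty$. We claim that $y\in\cO_k((z))$.

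Fix a finite place $\lambda$ of $k$. The Tate curve gives a morphism from $\operatorname{Spec}\cO_\lambda[[z]]$ to the normalization of the integral $j$-line in $X$. If $\lambda$ is odd, we use that $f$ has even divisor. Weierstrass preparation gives $f=cg^2u$, with $c$ constant, $g\in\operatorname{Frac}\cO_\lambda[[z]]$ and $u\in1+z\cO_\lambda[[z]]$, and such a $u$ is a square. If $\lambda\mid2$, the cover comes geometrically from a cover of the dual graph. After a finite extension it therefore extends to an \'etale cover of the semistable model, and it splits over the power series ring.

In both cases $y\in\operatorname{Frac}\cO'[[z]]$ for a finite extension $\cO'$ of $\cO_\lambda$. The ring $\cO'[[z]][1/z]$ is normal and contains $j$, so it contains $y$. This proves the claim.

The unbounded denominators theorem, in its form over number fields, says the following \cite{CDT}. A modular form for a finite-index subgroup of $\mathrm{SL}_2(\Z)$ that is holomorphic on the upper half plane, is meromorphic at the cusps, and has Fourier coefficients in $\cO_k$, is modular for a congruence subgroup. It applies to $y$ times a power of the discriminant form.

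Hence $Z$ is killed by pull-back to the full modular curve $X'$ of some principal level. This curve is Galois over $X$, with a group $\mathcal G$ that acts $\Q$-rationally and permutes its geometric components transitively. The Hochschild--Serre sequence for the open curves embeds $Z$ in $H^1(\mathcal G,H^0(X'_{\overline\Q},\F_2))$. The action of $G_\Q$ on this group is abelian, a contradiction.

\smallskip
\emph{The lattice $V(1|1|2)$.} Let $W=\cH_1^{1,2}$, which we may assume to be nonzero. Let $r$ be auxiliary. By Lemma \ref{move} for $\Delta=2r$, the lattice $V(1|r|2)$ is $2$-generated. The proof of Proposition \ref{tame}(1) therefore applies once we know that $i_r$ is injective modulo $2$ on $W/W^t$.

In the notation of (F4) at $2$, the lattice $W/W^t$ is saturated in $\cH/\cH^t$. Injectivity holds on $\cH/\cH^f\cong\cH_2$. It remains to prove it on $\cH^f/\cH^t$.

Let $J_d$ be the Jacobian of $X^1(d)$. By \cite{SGA}, $\cH^f/\cH^t$ is the Tate module of a $2$-divisible group over $\Z_2$ whose special fibre is the $\rb$-part of that of $J_d^2$. This description is functorial in $d$. Since $W\neq0$, the semisimplification of $\rb|_{G_2}$ is unramified. These $2$-divisible groups are therefore ordinary, by the classification of group schemes of order two. Their multiplicative and \'etale parts depend only on the special fibre, so we may check injectivity on the corresponding parts for $J_d$.

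The multiplicative part is saturated in $\cH_1(d)$, so (F2) applies to it. The \'etale part modulo $2$ lies in $J_d(\overline\F_2)[2]$. This group embeds in $H^0(X^1(d)_{\overline\F_2},\Omega^1)$ by logarithmic differentiation, compatibly with pull-back.

Suppose then that $\alpha^*\omega_1+\beta^*\omega_2=0$ for holomorphic differentials that are not both zero. Both are nonzero, since $\alpha$ and $\beta$ are separable. Let $m_i\ge1$ be the least order of vanishing of $\omega_i$ at a cusp, as a section of $\Omega^1(\mathrm{cusps})$. Above each cusp, there is a cusp at which $\alpha$ is unramified and $\beta$ has ramification index $r$. Thus $m_1\ge rm_2$. By symmetry $m_2\ge rm_1$, which is impossible.
\end{proof}

\section{Endomorphisms, surjectivity, and counterexamples}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

Let $W=T_\m(J)$ or $W=T_\m(J^\vee)$. Put $\mathfrak b=\fc$ if $W=T_\m(J^\vee)$, $p\mid Q$ and $p\ne\ell$. Put $\mathfrak b=\T_\m$ in all other cases. We claim that
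\begin{equation}\label{span}
\langle W^t\rangle=\mathfrak bW .
\end{equation}
This is Theorem \ref{D} when $\mathfrak b$ is defined to be $\T_\m$. In the remaining case $W^t=\fJ W$. The group ring $\T_\m[G_\Q]$ acts through $M_2(\T_\m)$, and the two-sided ideal generated by the matrices $\rho(g)-\chi(g)$ is $\fc M_2(\T_\m)$. Hence $\langle\fJ W\rangle=\fc W$.

\begin{proof}[Proof of Theorem \ref{A}]
The character groups have rational rank one over $\T$ \cite[Lemma 4.13]{He}. All the endomorphism rings therefore lie in $\T_\m[1/\ell]$. The ring $\mathcal E=\End_\T(J)_\m=\End_\T(J^\vee)_\m$ is the stabilizer of $W$.

For $W=T_\m(J^\vee)$, the toric part $W^t$ is dual to $\Lambda_p(J)_\m$. For $W=T_\m(J)$, it is dual to $\Lambda_p(J^\vee)_\m$. Since $W^t$ is saturated and $t\in\T_\m[1/\ell]$ commutes with $G_\Q$, we have
\[
tW^t\subseteq W^t\iff tW^t\subseteq W\iff t\langle W^t\rangle\subseteq W\iff t\mathfrak b\subseteq\mathcal E .
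\]
This proves everything except the last assertion of (2) when $\fc\subseteq\m$. In that case, the nonzero torsion module $\T_\m[1/\ell]/\mathcal E$ contains a nonzero element killed by $\m$. It is represented by some $t\notin\mathcal E$ with $t\fc\subseteq\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $W\to W_A$ be the surjection of Tate modules given by $J^\vee\to A^\vee$ or by $J\to J/IJ$. Let $U\subseteq W_A^t$ be the image of $W^t$. By Lemma \ref{cok}, the cokernel on component groups is $W_A^t/U$.

In case (1) we have $U=\fJ W_A$. The module $W_A^t/U$ is finite and $W_A/W_A^t$ is torsion-free. So $W_A^t/U$ is the torsion submodule of $W_A/\fJ W_A$.

If $\cO$ is a discrete valuation ring, then $W_A$ is free of rank two and $W_A^t$ is a direct summand of rank one. Write $U=\varpi^nW_A^t$. A primitive vector generates $W_A$ under $M_2(\cO)$, so $\langle U\rangle=\varpi^nW_A$. By \eqref{span}, $\varpi^n\cO=\mathfrak b\cO$. This proves (2) and (3).

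Finally, if $G_p$ acts on $W_A/\varpi^k$ by scalars, then it acts by $\chi$, as one sees on the quotient by $W_A^t$. Hence $\fc\cO=\varpi^{n_p}\cO$, which completes the proof of (1).
\end{proof}

\subsection{Counterexamples at the new level}

For an integer $t\ge1$, let $E_t$ be the curve $y^2+xy=x^3-t$. It has $c_4=1$ and discriminant $t(1-432t)$, so it is semistable. At a prime $p\mid t$ it is a Tate curve with parameter in $t(1+p\Z_p)$. If $E_t[\ell]$ is reducible, then $\ell$ divides $\#E_t(\F_v)$ for every prime $v\ne\ell$ of good reduction \cite[\S5.4]{Se}.

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $t=p^{p-1}$ and $E=E_t$. We have $\#E(\F_2)=4$. So $E[\ell]$ is irreducible for odd $\ell$, and it is absolutely irreducible because it is odd.

A rational point of order two would give an integer $X>0$ with $X^2(X+1)=64t$. The integers $X$ and $X+1$ are coprime, so either $X=8$ and $t=9$, or $X=63$. Both are impossible. As the discriminant is negative, $G_\Q$ surjects onto $\mathrm{GL}_2(\F_2)$.

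Thus $E$ is alone in its isogeny class, and it is the optimal quotient of $J^\vee$ attached to its newform. Its Tate parameter has valuation $p-1$ and is a $(p-1)$-th power in $\Q_p$. Since $\mu_{p-1}\subset\Q_p$, the group $G_p$ acts trivially on $E[p-1]$. Theorem \ref{B}(1) shows that $\#\coker(\pi_*)$ is divisible by $p-1=\#\Phi_p(E)$.
\end{proof}

\begin{rem}\label{domino}
The integer $432t-1$ is congruent to $3$ modulo $4$, so some prime $q$ divides it to an odd power. Then $E[2]$ is ramified at $q$. The corresponding ideal $\m$ is therefore controllable at $q$ and is not $q$-old.

With $D=1$ and $Q=M$, the example contradicts case (2) of \cite[Theorem 1.2]{Ha}. With $Q=p$, it contradicts case (3) and \cite[Corollary 5.10]{Ha}. The proof given there establishes algebraicity for endomorphisms of $\cX_p(J)$, in agreement with Theorem \ref{A}(3). However, the denominator formula \cite[Proposition 2.3]{Ha} requires algebraicity for $\cX_p(J^\vee)$. By Theorem \ref{A}(2), that fails here.
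\end{rem}

\subsection{Counterexamples at the discriminant}

As in \cite{PR}, the mechanism is a congruence that does not respect toric lines.

\begin{lem}\label{two}
Let $\ell=5$, $Q=1$ and $D=pq$, where $p\equiv1$ and $q\equiv\pm2\pmod5$. Assume that $5\nmid MN'$. Suppose that exactly two systems of eigenvalues away from the level occur in $T_\m(A^\vee)$, and that both are $\Z_5$-valued. If their toric lines at $p$ reduce to different lines of $\rb$, then $\coker(\pi_*)_\m\ne0$.
\end{lem}

\begin{proof}
Let $W=T_\m(J^\vee)$. We first show that $W^t$ is cyclic over $\T_\m$. By (F3), the toric part at $p$ of $\cH_{pq}(M)$ is $\cH_q^{p,1}(M)$. By Lemma \ref{move}, the latter is the quotient of $\cH_1^{pq,1}(M)$ by its toric part at $q$.

These identifications commute with the Hecke operators away from $pq$, including the projector used in Lemma \ref{neat}. They also commute with $U_p$ and $U_q$. Indeed, $1+p$ and $1+q$ are units, so on new forms these operators are recovered from traces of Frobenius and lie in $R$.

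Thus $W^t$ is a quotient of the $\m$-adic Tate module of a modular Jacobian of level prime to $5$, and $G_q$ acts on this quotient by a character. That Tate module is two-dimensional modulo $\m$, by multiplicity one \cite[Theorem 2.1(i)]{Wi}. Since $q\not\equiv1\pmod5$, the group $\rb(G_q)$ is not scalar. Hence $W^t/\m W^t$ has dimension at most one.

Now consider the image of $\fa_p$ in $\Q_5\times\Q_5$. Scale $(x,y)$ so that it is primitive in each factor. The hypothesis on toric lines says that $x$ and $y$ form a $\Z_5$-basis of $\Z_5\times\Z_5$. By Theorem \ref{D}, the multiplicity lattice of $W_A=T_\m(A^\vee)$ is $p$-generated. It is therefore stable under the two idempotents of $\Z_5\times\Z_5$.

It follows that $W_A^t$ is a direct sum of two nonzero $\T_\m$-modules, so it is not cyclic. Hence $W^t\to W_A^t$ is not onto, and Lemma \ref{cok} applies.
\end{proof}

The following two examples prove Theorem \ref{C}(2).

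\begin{exa}
There is a counterexample with $D=22$, $p=11$ and $N'=1$.
\end{exa}

\begin{proof}[Construction]
Let $E=E_t$ with $t=22^5$, and let $N_E$ be its conductor. This curve has good reduction at $5$. Since $\#E(\F_3)=3$, the module $E[5]$ is absolutely irreducible. The group $G_{11}$ acts trivially on $E[5]$.

The curve classifying pairs $(E',\eta)$, with $\eta:E'[5]\to E[5]$ a symplectic isomorphism, has compactification $\mathbb P^1_\Q$ \cite[Chapter 5]{Wi}. Choose $g\in\mathrm{SL}(E[5])$ that moves the toric line at $11$. Then $(E,g)$ is a $\Q_{11}$-point. By weak approximation, choose a rational point $(E',\eta)$ close to $(E,g)$ at $11$, and close to $(E,1)$ at the other primes dividing $5N_E$.

At these primes, $E'$ has the same reduction type and the same $a_v$ as $E$. At all other primes $E'[5]$ is unramified, so $E'$ is semistable. The isomorphism $\eta$ does not match the toric lines at $11$. It is the only Galois isomorphism up to scalars, so $E$ and $E'$ are not isogenous.

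Write the conductor of $E'$ as $22M$; it is a multiple of $N_E$. Let $\m$ be the maximal ideal attached to $E'$ modulo $5$. For $v\mid M$ with $v\nmid N_E$, the number $a_v(E')$ is a root of $X^2-a_v(E)X+v$ modulo $5$. So $\m$ also lies in the support of the $E$-isotypic part of $J$. Lemma \ref{two} applies to the sum $A$ of the two isotypic parts.
\end{proof}

\begin{exa}
There is a counterexample with $D=7\cdot71$, $p=71$ and $M=1$, in which $A$ is attached to a single newform with coefficient field $\Q(i)$.
\end{exa}

\begin{proof}[Construction]
\emph{Step 1: an elliptic curve.} Let $k=\Q(\sqrt{29})$, with quadratic character $\epsilon$. The primes $5$, $7$ and $71$ split in $k$. The curve $X_0(25)$ classifies triples $(E,C_1,C_2)$, where $C_1\ne C_2$ are subgroups of order $5$. The involution that exchanges $C_1$ and $C_2$ acts on the Hauptmodul $h=\eta(\tau)/\eta(25\tau)$ by $h\mapsto5/h$. The twist of $X_0(25)$ by this involution over $k$ has the rational point $h=(7+\sqrt{29})/2$. It is therefore isomorphic to $\mathbb P^1_\Q$.

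Choose a rational point of the twist that is close to the following local points:
\begin{itemize}
\item at $5$, the canonical lift of a curve over $\F_5$ with $j=1$, with its two natural subgroups;
\item at $7$, the Tate curve with parameter $7^5$, with subgroups $\mu_5$ and $\langle7\rangle$;
\item at $71$, the Tate curve with parameter $71^5$, with both subgroups different from $\mu_5$.
\end{itemize}
We obtain $E/\Q$ with subgroups $C_1,C_2$ that are defined over $k$ and conjugate to each other. After a quadratic twist, $E$ has good reduction at $5$ and multiplicative reduction exactly at $7$ and $71$. The characters of $G_k$ on $C_1$ and $C_2$ differ at $7$, so $E[5]$ is absolutely irreducible.

The involution of $E[5]$ that is $1$ on $C_1$ and $-1$ on $C_2$ gives an isomorphism $E[5]\cong E[5]\otimes\epsilon$. It moves the toric line at $71$.

\emph{Step 2: a newform.} Let $\psi$ be a quartic character modulo $29$, so that $\psi^2=\epsilon$. Let $f$ be the newform attached to $E\otimes\psi$. Its level is $7\cdot71\cdot N'$, with $N'$ prime to $5\cdot7\cdot71$. Its complex conjugate $\bar f$ is attached to $E\otimes\psi\epsilon$. Since $E$ has no complex multiplication, $\bar f\ne f$. Thus the coefficient field is $\Q(i)$.

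Fix an embedding $\Z[i]\subset\Z_5$. We check that $f\equiv\bar f\pmod5$. At primes that split in $k$, the coefficients are equal. At an inert prime, either $E$ has additive reduction or $a_v(E)\equiv0\pmod5$.

At $29$, some inertia element exchanges $C_1$ and $C_2$, and so has trace zero on $E[5]$. Hence $E$ has potentially good reduction there, and inertia acts on $T_5E\otimes\psi$ through a group of order prime to $5$. The coefficient at $29$ is then determined modulo $5$ by the residual representation. By Step 1, that representation is the same for $f$ and $\bar f$.

Take $\Gamma'=\Gamma_1(N')$ and $A=A_f$, and let $\m$ be the maximal ideal of $f$ modulo $5$. Both $f$ and $\bar f$ occur in $T_\m(A^\vee)$. By Step 1, their toric lines at $71$ are distinct modulo $5$. Lemma \ref{two} gives $\coker(\pi_*)_\m\ne0$.
\end{proof}

\end{document}
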